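\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4-1}
\begin{document}

\title{Non-perturbative limits on the chameleon mechanism in $F(R)$ gravity:\\ From the electroweak phase transition to the laboratory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalaron mass in matter is usually read off from a classical potential, even when the matter sector is treated as a quantum field theory. We quantize the scalaron and bound its exact mass in terms of the source $g=-T^\mu_{\ \mu}/(\sqrt6M_{\rm pl})$. Unitarity and the standard analyticity of form factors give $|dm^3/dg|\le3\sqrt\pi\,(7+4\sqrt3)$ for any potential, if the scalaron is the only stable particle below its two-particle threshold. For the monotonic potentials of dark energy models, we prove a second bound on a lattice of spacing $a$, at any temperature and for any matter distribution. The squared screening mass is at most about $4ga\sqrt{1+2\ln(4/ga^3)}$, however steep the potential is, and thin-shell screening is absent below the corresponding length. At the electroweak phase transition of a scale-invariant two-Higgs-doublet model, the two bounds are $1.4$ MeV and, for $1/a=1$ TeV, $1.2$ keV. The classical estimate is $0.4$ GeV. The same cutoff leaves the fifth force in ordinary matter unscreened over distances well below $200$ m.
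\end{abstract}

\maketitle

\section{Introduction}

$F(R)$ gravity can account for the late-time acceleration of the Universe by means of a light scalar field, the scalaron \cite{Starobinsky,HuSawicki}. This field mediates a fifth force with one third of the Newtonian strength, which has to be hidden from local experiments. The chameleon mechanism \cite{KW} does so by making the scalaron heavy wherever the trace of the energy-momentum tensor is large. The growth of the mass with the trace is therefore central to these models, and it is most extreme in the early Universe.

Katsuragawa, Matsuzaki and Senaha \cite{KMS} took up the formulation of this mechanism in quantum field theory. They evaluated the trace at one loop in a scale-invariant two-Higgs-doublet model (SI-2HDM) and inserted it into the classical mass formula. They concluded that the mass jumps at the electroweak phase transition (EWPT) from $10^{-33}$ eV to $1/\sqrt{6\alpha}$, where $\alpha$ is the coefficient of $R^2$. Later work has refined the thermal history of the trace and the motion of the scalaron \cite{CKM,Shtanov}, still in a classical scalaron potential.

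The scalaron's own fluctuations are known to matter. Upadhye, Hu and Khoury \cite{UHK} estimated that the one-loop correction to a chameleon potential is small only for
\begin{equation}
m^3\lesssim\sqrt{48}\,\pi g\simeq22\,g ,\label{UHK}
\end{equation}
where $g$ is the matter source defined below. Particle production in the early Universe \cite{Erickcek} and loop-induced forces \cite{BraxFichet} have also been studied. However, Eq.~\eqref{UHK} only marks the failure of the loop expansion. It leaves open whether a strongly coupled chameleon can be heavier, and whether it still screens.

In this paper, we address both questions without a loop expansion. A given function $F(R)$ can be regarded either as the quantum effective action or as the action at a cutoff, and we obtain a bound for each case. The first, Eq.~\eqref{Kbound}, limits the density dependence of the exact mass for any potential. The second, Eqs.~\eqref{diag} and \eqref{op}, limits the exact propagator for any monotonic potential. It is parametrically stronger than Eq.~\eqref{UHK}, and it controls the fully nonlinear force between extended bodies.

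The tools are borrowed. The first bound uses the dispersive method of Meiman and Okubo \cite{Meiman,Okubo}; see also Refs.~\cite{BGL,KKP}. The second combines a Gaussian decomposition of the field, as in Ref.~\cite{BB}, with an inequality of Mermin--Wagner type \cite{MW}. Related results exist for the exponential interaction \cite{AGH} and for the height of an interface above a hard wall \cite{Velenik}. To our knowledge, the potential-independent bounds and their consequence for screening are new.

We set up the scalaron theory in Sec.~\ref{s2} and evaluate its source at the EWPT in Sec.~\ref{s3}. The two bounds are derived in Secs.~\ref{s4} and \ref{s5}. Section~\ref{s6} applies them to the model of Ref.~\cite{KMS}, and Sec.~\ref{s7} contains our conclusions.

\section{$F(R)$ gravity and chameleon mechanism}\label{s2}

\subsection{Scalaron and its source}

We consider the gravitational Lagrangian $F(R)/2\kappa^2$, with $1/\kappa=M_{\rm pl}=2.435\times10^{18}$ GeV. The scalaron is defined by $e^{2\kappa\varphi/\sqrt6}=F_R$, where a subscript $R$ denotes a derivative. With $\theta\equiv-T^\mu_{\ \mu}=\rho-3p$, its Einstein-frame equation is
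\begin{equation}
\tilde\Box\varphi=\frac{2F-RF_R-\kappa^2\theta}{\sqrt6\,\kappa F_R^2}.
\end{equation}
We work at $\kappa|\varphi|\ll1$ and on scales far below the Hubble length. The scalaron is then described by
\begin{equation}
\mathcal L=-\frac12(\partial\varphi)^2-V(\varphi)+g\varphi,\qquad
V'=\frac{2F-RF_R}{\sqrt6\,\kappa},\qquad g=\frac{\kappa\theta}{\sqrt6}.\label{L}
\end{equation}
This is the theory that we quantize. As in Refs.~\cite{KMS,UHK}, matter enters as a prescribed source. The neglected corrections to the squared mass from the matter coupling are of order $\kappa^2\rho$. Other chameleon models take the same form after $\varphi\to-\varphi$, with $g=\beta_c\rho/M_{\rm pl}$ for a matter coupling $\beta_c$.

\subsection{Classical chameleon mechanism}

Classically the field sits at $V'=g$, with the mass
\begin{equation}
m_{\rm cl}^2=V''\simeq\frac{1}{3F_{RR}}\left(1-\frac{RF_{RR}}{F_R}\right).\label{mcl}
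\end{equation}
In a stable dark energy model, $F_{RR}$ and $m_{\rm cl}^2$ are positive, so $V$ is convex. Moreover, $V'\ge0$ for all curvatures above that of the de Sitter vacuum. The potential is thus nearly flat on one side and rises steeply on the other. Matter presses the field against the steep side. By making that side steeper, one can make $m_{\rm cl}$ arbitrarily large at fixed $g$.

\section{$T^\mu_{\ \mu}$ in the EWPT}\label{s3}

Along the flat direction $h$ of the SI-2HDM, the one-loop free energy density is \cite{FS,KMS}
\begin{equation}
V_h=V_0+Bh^4\left(\ln\frac{h^2}{v^2}-\frac12\right)+\frac{T^4}{2\pi^2}\sum_in_iI_{B,F}\!\left(\frac{m_i^2h^2}{v^2T^2}\right).
\end{equation}
Here $v=246$ GeV, $8Bv^2=m_h^2=(125\ {\rm GeV})^2$, and $I_{B,F}$ are the usual thermal functions. The constant $V_0=Bv^4/2$ makes the present vacuum energy negligible. Moving it into $F(R)$ would leave the total potential in Eq.~\eqref{L} unchanged.

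In equilibrium, $p=-V_h$ and $\rho=V_h-T\partial_TV_h$. The thermal term is homogeneous of degree four in $(h,T)$, so that
\begin{equation}
(4-T\partial_T-h\partial_h)V_h=4V_0-2Bh^4 .
\end{equation}
Since $\partial_hV_h=0$ in either phase, we obtain
\begin{equation}
\theta=\frac{m_h^2}{4v^2}\left[v^4-h(T)^4\right].\label{theta}
\end{equation}
This is the familiar one-loop trace anomaly. It gives $\theta=2.4\times10^8\ {\rm GeV}^4$ in the symmetric phase. At the nucleation point of Ref.~\cite{FS}, where $h=229$ GeV, it gives $5.9\times10^7\ {\rm GeV}^4$.

The trace therefore falls at the EWPT. Reference~\cite{KMS} found zero in the symmetric phase because the vacuum energy of that phase was subtracted. A nonzero trace above the electroweak scale is well known in the standard model \cite{CG,Shtanov}. We neglect higher loops in Eq.~\eqref{theta}; our bounds depend only on a square or cube root of $\theta$.

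\section{Scalaron mass and unitarity}\label{s4}

\subsection{Assumptions}

A constant source preserves the Lorentz invariance of Eq.~\eqref{L}. Each value of $g$ thus defines a relativistic quantum field theory. Let $m(g)>0$ be the exact mass of its lightest particle, the scalaron. We put no restriction on $V$, but we assume the following.

(i) The theory is unitary, and the K\"all\'en--Lehmann measure of $\varphi$ has total weight at most one. The canonical commutation relation gives exactly one. Physically, the fifth force does not exceed its tree-level strength at short distances.

(ii) The connected form factor $\mathcal F(s)=\langle p'|\varphi(0)|p\rangle$, with $s=-(p-p')^2$, is polynomially bounded and analytic in the plane cut along $s\ge4m^2$. The exceptions are simple poles at the squared masses of $N$ stable spinless particles, $m=m_1\le\dots\le m_N<2m$. On the cut, $\mathcal F$ is the amplitude for $\varphi$ to create two scalarons. These are the standard analyticity and crossing properties, and the lightest particle has no anomalous threshold \cite{ELOP}.

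(iii) The vacuum and $m$ vary smoothly with $g$ over the range considered.

\subsection{Bound on the density dependence}

The Hamiltonian contains $-g\int d^3x\,\varphi$. The Feynman--Hellmann theorem for a one-particle state then gives
\begin{equation}
\frac{dm^2}{dg}=-\mathcal F(0).\label{FH}
\end{equation}
Let $Z$ be the weight of the scalaron pole in the propagator. All states contribute positively to the spectral measure. Keeping only two-scalaron states, we find from (i)
\begin{equation}
\frac1{32\pi^2}\int_{4m^2}^\infty ds\,\sqrt{1-\frac{4m^2}{s}}\;|\mathcal F(s)|^2\le1-Z.\label{sum}
\end{equation}

We map the cut plane onto the unit disk by
\begin{equation}
z=\frac{2m-\sqrt{4m^2-s}}{2m+\sqrt{4m^2-s}},\qquad s=\frac{16m^2z}{(1+z)^2}.
\end{equation}
The poles lie at $z_i=z(m_i^2)$, with $z_1=7-4\sqrt3\le z_i<1$. On the circle $z=e^{i\vartheta}$ we have $s=4m^2/\cos^2(\vartheta/2)$, and Eq.~\eqref{sum} becomes
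\begin{equation}
\frac{m^2}{8\pi}\oint\frac{d\vartheta}{2\pi}\,\frac{2|1-z|^2}{|1+z|^3}\,|\mathcal F|^2\le1-Z .
\end{equation}
Now define
\begin{equation}
\Psi(z)=\frac{\sqrt2\,(1-z)}{(1+z)^{3/2}}\;\mathcal F(s(z))\prod_{i=1}^N\frac{z-z_i}{1-z_iz}.
\end{equation}
The product cancels the poles and has unit modulus on the circle. Hence $\Psi$ is analytic in the disk, has at most power-law growth at the boundary, and has square-integrable boundary values. It belongs to the Hardy space, so $|\Psi(0)|^2\le\oint|\Psi|^2d\vartheta/2\pi$. Together with Eq.~\eqref{FH}, this yields
\begin{equation}
\left|\frac{dm^2}{dg}\right|\le\frac{2\sqrt{\pi(1-Z)}}{m\,z_1\cdots z_N}.\label{local}
\end{equation}
We multiply by $3m/2$, use $Z\ge0$ and $z_i\ge z_1$, and integrate over $g$. The result is
\begin{equation}
\boxed{\;|m^3(g)-m^3(g_0)|\le K_N\,|g-g_0|,\qquad K_N=3\sqrt\pi\,(7+4\sqrt3)^N,\;}\label{Kbound}
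\end{equation}
where $N$ is the largest number of poles encountered between $g_0$ and $g$. Without bound states, $N=1$ and $K_1\simeq74.1$. A scalaron that is light at low density then obeys
\begin{equation}
m\le4.2\,g^{1/3}=3.8\ {\rm meV}\left(\frac{\theta}{1\ {\rm g\,cm^{-3}}}\right)^{1/3}.\label{num}
\end{equation}

As a check, consider a weak cubic coupling $\eta\varphi^3/6$. Then $\mathcal F=\eta/(s-m^2)$, and
\begin{equation}
\frac{dm^2}{dg}=\frac{\eta}{m^2},\qquad1-Z=\frac{\eta^2}{32\pi^2m^2}\left(\frac{2\pi}{3\sqrt3}-1\right).
\end{equation}
The left side of Eq.~\eqref{local} is $0.79$ times the right side. The numerical constant in that inequality is therefore close to the best possible.

\section{Screening with a monotonic potential}\label{s5}

\subsection{Lattice formulation and result}

We now regard $V$ as the potential at a cutoff. None of the assumptions of Sec.~\ref{s4} is needed here. We use a periodic four-dimensional Euclidean lattice of spacing $a$ and arbitrary extent. The temporal extent sets the scalaron temperature, which need not equal that of the plasma. In units $a=1$, the measure is proportional to
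\begin{equation}
\exp\Big[-\frac12(\varphi,A\varphi)-\sum_x\big(V(\varphi_x)-g_x\varphi_x\big)\Big]\prod_xd\varphi_x .\label{measure}
\end{equation}
Here $A$ is minus the lattice Laplacian, with eigenvalues $\hat p^2=\sum_\mu4\sin^2(p_\mu/2)\in[0,16]$.

The sources satisfy $g_x\ge0$ and do not all vanish. We take $V$ to be smooth and nondecreasing, with $V'\to0$ as $\varphi\to-\infty$ and $V'\to\infty$ as $\varphi\to+\infty$. This extends the dark energy potential beyond $\kappa|\varphi|\ll1$ without changing its one-sided shape. Let $C_{xy}=\langle\varphi_x\varphi_y\rangle-\langle\varphi_x\rangle\langle\varphi_y\rangle$ be the exact propagator, and let $C(p)$ be its expectation value in a normalized plane wave.

For $\bar ga^3<4$, we define
\begin{equation}
\mathcal M^2=\frac{16}{a^2}\,\frac{d}{1-d},\qquad d=\epsilon\sqrt{1-2\ln\epsilon},\qquad\epsilon=\frac{\bar ga^3}{4}.\label{M}
\end{equation}
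For a weak source, $\mathcal M^2\simeq4\bar ga\sqrt{1+2\ln(4/\bar ga^3)}$. We shall prove two statements. If $\bar g$ is the \emph{average} of $g_x$, then for every momentum
\begin{equation}
\boxed{\;C(p)\ge\frac1{\hat p^2+\mathcal M^2}.\;}\label{diag}
\end{equation}
If $V$ is also convex and $g_x\le\bar g$ at every site, then as operators
\begin{equation}
\boxed{\;C\ge(A+\mathcal M^2)^{-1}.\;}\label{op}
\end{equation}
The mass $\mathcal M$ does not depend on the potential, the volume or the temperature.

\subsection{Smoothing the potential}

Fix $c>16$ and put $P=1-A/c>0$. Given $\varphi$, we draw an auxiliary Gaussian field $\chi$ with mean $P\varphi$ and covariance $P/c$. Its total covariance is
\begin{equation}
C^\chi=PCP+P/c.\label{Cchi}
\end{equation}
Completing the square, we find the joint weight
\begin{equation}
\exp\Big[-\frac12(\chi,AP^{-1}\chi)-\sum_x\Big(\frac c2(\varphi_x-\chi_x)^2+V(\varphi_x)-g_x\varphi_x\Big)\Big].
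\end{equation}
At fixed $\chi$, the variables $\varphi_x$ are independent. Integrating them out gives the action $S=\frac12(\chi,AP^{-1}\chi)+\sum_xW_x(\chi_x)$, where
\begin{equation}
W_x''=cD_x,\qquad D_x\equiv1-c\,{\rm Var}(\varphi_x|\chi).
\end{equation}

Integration by parts gives $\langle\partial_xS\rangle=0$, $\langle\chi_y\,\partial_xS\rangle=\delta_{xy}$ and $\langle\partial_xS\,\partial_yS\rangle=\langle\partial_x\partial_yS\rangle$. The Cauchy--Schwarz inequality then gives the Cram\'er--Rao bound
\begin{equation}
C^\chi\ge\big(AP^{-1}+c\,{\rm diag}\langle D_x\rangle\big)^{-1}.\label{CR}
\end{equation}
The same argument applied directly to $\varphi$ would involve $\langle V''\rangle$, which can be arbitrarily large. In contrast, $\langle D_x\rangle$ is controlled by the source, as we show next.

\subsection{One-site inequality}

Let $y=\sqrt c\,(\varphi_x-\chi_x-g_x/c)$. At fixed $\chi$, its density is proportional to $e^{-y^2/2}e^{-V}$. The factor $e^{-V}$ decreases monotonically to zero, so it is a positive superposition of step functions. The law of $y$ is therefore a mixture of standard normal laws truncated to $y<b$.

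Such a truncated law has mean $-\lambda$ and variance $1-\lambda u$, where
\begin{equation}
\lambda(b)=\frac{e^{-b^2/2}}{\int_{-\infty}^be^{-y^2/2}dy},\qquad u(b)=b+\lambda(b)>0 .
\end{equation}
Positivity of the variance gives $\lambda u\le1$. From $\lambda'=-\lambda u$ and $u'=1-\lambda u$, we obtain
\begin{equation}
\frac{d}{db}\left(\frac{u^2}2+\ln\lambda\right)=-\lambda u^2<0 .
\end{equation}
At the point where $\lambda=1$ we have $u\le1$, so the bracket is at most $1/2$. It stays below $1/2$ for all larger $b$, that is, for all $\lambda\le1$. Hence
\begin{equation}
\lambda u\le\mathcal D(\lambda)\equiv
\begin{cases}\lambda\sqrt{1-2\ln\lambda}&(\lambda\le1),\\ 1&(\lambda\ge1).\end{cases}
\end{equation}
For $\lambda\le1$, the derivative is $\mathcal D'=q-1/q$ with $q=\sqrt{1-2\ln\lambda}$. Thus $\mathcal D$ is nondecreasing and concave.

The variance of a mixture is at least the average of the variances. Writing $E$ for the average at fixed $\chi$, we therefore have $D_x\le E[\lambda u]\le\mathcal D(E[\lambda])$. An integration by parts in $y$ gives $E[\lambda]=-E[y]=E[V']/\sqrt c$. Averaging over $\chi$ and using concavity again, we arrive at
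\begin{equation}
\langle D_x\rangle\le\mathcal D\big(\langle V'(\varphi_x)\rangle/\sqrt c\,\big).\label{one}
\end{equation}

\subsection{Bound on the propagator}

A constant shift of the integration variables in Eq.~\eqref{measure} gives the exact force balance
\begin{equation}
\sum_x\langle V'(\varphi_x)\rangle=\sum_xg_x.\label{balance}
\end{equation}
By Eq.~\eqref{one} and concavity, the site average of $\langle D_x\rangle$ is at most $d_c\equiv\mathcal D(\bar g/\sqrt c)$, where $\bar g$ is the average source. Any positive matrix $H$ and unit vector $e$ satisfy $(e,H^{-1}e)\ge1/(e,He)$. For a plane wave, Eq.~\eqref{CR} therefore gives $C^\chi(p)\ge P/(\hat p^2+cd_cP)$, with $P=1-\hat p^2/c$. Inserting this into Eq.~\eqref{Cchi}, we find
\begin{equation}
C(p)\ge\frac1{P}\left[\frac1{\hat p^2+cd_cP}-\frac1c\right]=\frac1{\hat p^2+cd_c/(1-d_c)}.\label{alg}
\end{equation}
The limit $c\to16$ proves Eq.~\eqref{diag}.

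Now let $V$ be convex and $g_x\le\bar g$. The measure \eqref{measure} is ferromagnetic, so increasing functions of the field are nonnegatively correlated \cite{FKG}. Since $V'$ is increasing,
\begin{equation}
\frac{\partial\langle V'(\varphi_x)\rangle}{\partial g_y}={\rm Cov}\big(V'(\varphi_x),\varphi_y\big)\ge0 .
\end{equation}
Raising every source to $\bar g$ can only increase $\langle V'(\varphi_x)\rangle$. For that uniform source, it equals $\bar g$ by Eq.~\eqref{balance}. Thus $\langle D_x\rangle\le d_c$ at each site, and $C^\chi\ge(AP^{-1}+cd_c)^{-1}$. Because $P$ commutes with $A$, Eq.~\eqref{alg} now holds as an operator inequality. This proves Eq.~\eqref{op}.

For a uniform source, $m_s^2\equiv1/C(0)=(d\langle\varphi\rangle/dg)^{-1}$ is the curvature of the exact effective potential. It is the quantum counterpart of Eq.~\eqref{mcl}, and we have shown that $m_s\le\mathcal M$.

A cutoff-independent bound follows whenever the lattice resolves the screening length, $m_sa\le1$:
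\begin{equation}
m_s^3\le13\,\bar g.\label{thirteen}
\end{equation}
For $\bar ga^3\ge1/13$, this is immediate. For smaller sources, $\mathcal M^3/\bar g$ is an increasing function of $\epsilon$ at fixed $a$. At the endpoint $\epsilon=1/52$ we have $d=0.0574<1/17$, so $\mathcal Ma<1$ and $\mathcal M^3/\bar g<13$.

\subsection{Force between extended bodies}

Thin-shell screening is a nonlinear effect, so a bound on the mass alone does not exclude it. Equation~\eqref{op} does, because it holds for every matter distribution.

Let $V$ be convex, and consider two static bodies of masses $M_1$ and $M_2$ in a fixed environment. Each body can occupy two positions, $i$ and $i'$, a distance $\ell_i$ apart. Suppose that the source is at most $\bar g$ in all four arrangements. Their mutual force is measured by the combination of scalaron free energies
\begin{equation}
\Delta=\Omega(1,2)-\Omega(1',2)-\Omega(1,2')+\Omega(1',2').
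\end{equation}

Let $f_i=g_i-g_{i'}$ be the change of the source when body $i$ is moved. We interpolate linearly between the two positions of each body, with parameters $t_1$ and $t_2$. The intermediate sources are still bounded by $\bar g$, and exactly
\begin{equation}
\Delta=-\int_0^1dt_1\int_0^1dt_2\,(f_1,C_{t_1t_2}f_2),
\end{equation}
where the inner product is taken per unit Euclidean time. A free massless field would give $\Delta_0=-(f_1,A^{-1}f_2)$. This is one third of the corresponding Newtonian energy.

Each $f_i$ sums to zero. For such functions, the Brascamp--Lieb variance inequality \cite{BL} for a convex action gives $(f,Cf)\le(f,A^{-1}f)$. Combined with Eq.~\eqref{op}, it implies
\begin{equation}
0\le\big(f,(A^{-1}-C)f\big)\le\mathcal M^2\|A^{-1}f\|^2 .
\end{equation}
The Cauchy--Schwarz inequality for this nonnegative form gives
\begin{equation}
|\Delta-\Delta_0|\le\mathcal M^2\,\|A^{-1}f_1\|\,\|A^{-1}f_2\|.
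\end{equation}
By the triangle inequality, $\|A^{-1}f_i\|$ is at most its value for a point source with the same charge $Q_i=\kappa M_i/\sqrt6$. For $\ell_i\gg a$ in a large volume, the square of that value is
\begin{equation}
Q_i^2\int\frac{d^3k}{(2\pi)^3}\frac{2(1-\cos\mathbf k\cdot\boldsymbol\ell_i)}{k^4}=\frac{Q_i^2\ell_i}{4\pi}.
\end{equation}
We conclude that
\begin{equation}
\boxed{\;|\Delta-\Delta_0|\le\frac{GM_1M_2}{3}\,\mathcal M^2\sqrt{\ell_1\ell_2}.\;}\label{force}
\end{equation}
When the separations and displacements are of order $\ell$, one generically has $|\Delta_0|\sim GM_1M_2/3\ell$. Screening then changes the force by a fraction of order $(\mathcal M\ell)^2$ at most, whatever the shapes of the bodies and of the surrounding matter.

\section{Chameleon mechanism over the EWPT}\label{s6}

\subsection{Model of $F(R)$ gravity}

The model used in Ref.~\cite{KMS} is
\begin{equation}
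F(R)=R-\beta R_c\left[1-\left(1+\frac{R^2}{R_c^2}\right)^{-n}\right]+\alpha R^2,
\end{equation}
with $n=1$, $\beta=2$ and $R_c\simeq4\times10^{-84}\ {\rm GeV}^2$. Fifth-force experiments require $\alpha\lesssim10^{22}\ {\rm GeV}^{-2}$ \cite{Cembranos}. For $R\gg R_c$, the classical minimum is at $R\simeq\kappa^2\theta$, and
\begin{equation}
m_{\rm cl}^{-2}\simeq6\alpha+36R_c^3/R^4.\label{model}
\end{equation}
Table~\ref{tab} lists our bounds in four environments. The unitarity bound is integrated from cosmological density, where the mass in this model is negligible.

\begin{table}[h]
\caption{Upper bounds on the scalaron mass, to two digits. In every row, Eq.~\eqref{model} gives at least $4$ meV. In the first three rows it gives $0.41$ GeV for $\alpha=1\ {\rm GeV}^{-2}$.}\label{tab}
\begin{tabular}{lccc}
\hline\hline
Environment & Eq.~\eqref{num} & Eq.~\eqref{thirteen} & Eq.~\eqref{M}, $1/a=1$ TeV\\
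\hline
Symmetric phase & $1.4$ MeV & $0.80$ MeV & $1.2$ keV\\
Broken phase at nucleation & $0.90$ MeV & $0.50$ MeV & $0.62$ keV\\
$\rho=23\ {\rm g\,cm^{-3}}$ & $11$ meV & $6.0$ meV & $9.8\times10^{-10}$ eV\\
$\rho=10^{-13}\ {\rm g\,cm^{-3}}$ & $1.7\times10^{-7}$ eV & $9.8\times10^{-8}$ eV & $6.9\times10^{-17}$ eV\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Scalaron mass in the EWPT environment}

With the trace \eqref{theta}, the classical mass is $1/\sqrt{6\alpha}$ on both sides of the transition. For the choice $\alpha=1\ {\rm GeV}^{-2}$ of Ref.~\cite{KMS}, it exceeds the unitarity bound in the broken phase by a factor of about $450$. It exceeds the lattice bound for $1/a=1$ TeV by more than five orders of magnitude. The trans-Planckian masses found for $\alpha=0$ are excluded in the same way.

A larger $\alpha$ removes the conflict at the EWPT, but it reappears as the Universe dilutes. At $\rho=10^{-13}\ {\rm g\,cm^{-3}}$, the second term of Eq.~\eqref{model} is $8\times10^{19}\ {\rm GeV}^{-2}$. The classical mass there is at least $4$ meV for every allowed $\alpha$, which is $2\times10^4$ times the bound \eqref{num}. To accommodate it, Eq.~\eqref{Kbound} would need at least thirteen stable particles below $2m$.

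Under assumptions (i)--(iii), and short of such a spectrum, Eq.~\eqref{model} therefore cannot be the exact mass of a quantum scalaron for any allowed $\alpha$. Adjusting counterterms does not help, since Sec.~\ref{s4} makes no reference to the bare potential.

\subsection{Screening in the laboratory}

The other possibility is that $F(R)$ defines the theory at a cutoff above the EWPT temperature. The same theory must then apply to ordinary matter, whose density is below $23\ {\rm g\,cm^{-3}}$. For $1/a=1$ TeV, the screening length in such matter is at least $1/\mathcal M\simeq200$ m. The concentration of mass in nuclei does not alter this bulk result, because Eq.~\eqref{diag} involves only the average density.

Treating laboratory bodies as continuous, we can also apply Eq.~\eqref{force}. In a metre-sized apparatus, $(\mathcal M\ell)^2\simeq2\times10^{-5}$, so the fifth force has essentially its full strength. Conversely, a screening length below $0.1$ mm in ordinary matter requires $1/a\lesssim0.09$ eV. This is twelve orders of magnitude below the temperature of the EWPT.

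\section{Conclusion and Discussion}\label{s7}

We have bounded the chameleon mechanism with the scalaron's quantum fluctuations included to all orders. For any potential, unitarity and analyticity prevent the mass from growing faster than the cube root of the trace. The scaling in Eq.~\eqref{UHK} is thus a limit on the physical mass, and strong coupling does not evade it. For monotonic potentials, the bound is smaller still and decreases as the cutoff is raised. The reason is that short-wavelength fluctuations smooth the steep side of the potential over a field range of order $1/a$. The total force exerted by that side remains fixed by the matter source.

For the $F(R)$ model of Ref.~\cite{KMS}, both interpretations of the action run into difficulty. As a quantum effective action, it violates the unitarity bound. As an action at the electroweak scale or above, it does not screen laboratory bodies. The pure $R+\alpha R^2$ theory \cite{Cembranos,Shtanov} is unaffected, since its potential is not monotonic and its mass is essentially independent of density.

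Our results have definite limits. They are upper bounds, and we have not computed the exact mass. The first relies on the assumptions of Sec.~\ref{s4}, and a first-order transition in the scalaron sector itself would fall outside them. The second is a rigorous statement about the lattice theory in equilibrium, with matter as a prescribed source. It does not describe a scalaron far from equilibrium, and it does not decide whether bodies much larger than $1/\mathcal M$, such as the Earth and the Sun, are screened. Settling that question would allow a direct comparison of Eq.~\eqref{force} with geophysical and Solar System data.

\end{document}
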